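\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{url}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\B{{\mathbb B}}
\def\mg{{\mathfrak m}}
\def\GL{\mathrm{GL}}
\def\Aff{\mathrm{Aff}}
\def\id{\mathrm{id}}
\def\im{\mathrm{im}\,}
\def\tr{\mathrm{tr}}
\def\pf{\noindent{\bf Proof: }}
\def\qed{\hfill\vrule height6pt width6pt depth0pt \bigskip}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{co}[thry]{Corollary}
\newtheorem{lm}[thry]{Lemma}

\begin{document}

\title{Cremona transformations and class VII surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every minimal class VII surface with $b_2=b>0$ can be built from
one fixed quadratic Cremona transformation $Q$ and $b$ invertible $2\times 2$
matrices: it is the Kato surface of the map
$Q\circ A_1\circ\dots\circ Q\circ A_b$. These surfaces therefore form a single
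explicit connected family. For a suitable choice of the matrices, all small
deformations of the surface are obtained by replacing the $A_i$ with nearby
affine maps. As a consequence we prove Dloussky's conjecture that every
non-K\"ahlerian compact complex surface has a birational structure. We start
from the recent global spherical shell theorem; for Kato surfaces our results
are independent of it.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}\label{intro}

A compact complex surface belongs to class VII if it has $b_1=1$ and Kodaira
dimension $-\infty$. Those with $b_2=0$ are the Hopf and the Inoue surfaces
(Bogomolov, Li-Yau-Zheng, Teleman; see \cite{Te1}). For $b_2>0$ the first
general existence results for curves came from gauge theory. Teleman classified
the minimal surfaces with $b_2=1$ in \cite{Te2}. In \cite{Te3} he proved that a
minimal class VII surface with $b_2=2$ has a cycle of curves, and is therefore a
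degeneration of blown up primary Hopf surfaces. For $b_2=3$ see \cite{Te4}. In
2026 the following theorem, formerly the GSS conjecture, was obtained by a
different method in the preprint \cite{Op}. A detailed proof is given in the
preprint of X. Li \cite{Li}. Both conclude with the criterion of
Dloussky-Oeljeklaus-Toma \cite{DOT}.

\begin{thry}[\cite{Op}, \cite{Li}]\label{gss}
A minimal class VII surface with $b_2>0$ is a Kato surface, i.e. it contains an
open set with connected complement which is biholomorphic to a neighborhood of
$S^3$ in $\C^2$.
\end{thry}

Kato surfaces are described by germs of maps. Put $q(x,y):=(xy,y)$, and call a
germ $(\C^2,0)\to(\C^2,0)$ {\it elementary} if it has the form
$g\circ q\circ g'$ with $g$, $g'$ invertible germs. A {\it Kato germ of length}
$b$ is a composition $F$ of $b$ elementary germs whose trace
$\tr(F):=\tr\, dF(0)$ satisfies $|\tr(F)|<1$. Such a germ is a recipe for gluing
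$b$ blown up shells cyclically. The result is a Kato surface $X(F)$ with
$b_2=b$, and all Kato surfaces arise in this way (see section \ref{germs}).

The gluing maps provided by Theorem \ref{gss} are arbitrary convergent power
series. The natural next question is whether they can be made birational. A
{\it birational structure} on a surface is a holomorphic atlas whose transition
maps are locally restrictions of birational self-maps of $\P^2$.
\\ \\
{\bf Dloussky's conjecture \cite{D3}:} {\it Every non-K\"ahlerian compact
complex surface admits a birational structure.}
\\

This is also Question 43 in \cite{Be}. In \cite{D2} Dloussky asks more precisely
whether every Kato germ is conjugate to a birational map. The answer is
classical for Enoki and Inoue-Hirzebruch surfaces. The other Kato surfaces,
called intermediate, contain a cycle of rational curves with at least one branch
attached. Their germs have been classified by Favre \cite{Fa} and their
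logarithmic moduli spaces constructed by Oeljeklaus-Toma \cite{OT}, but Favre's
normal forms have a component $y^k$ with $k\geq 2$ and are not birational.
Dloussky found birational germs for a non-empty open set of each of these moduli
spaces \cite{D2}, and for the surfaces with exactly one branch, which covers the
Kato surfaces with $b_2\leq 3$ \cite{D3}.

We will show that one birational map is enough for all surfaces and all values
of $b_2$. Consider the quadratic Cremona transformation
$$Q(x,y):=\left(\frac{xy}{1+y}\,,\,y\right)\ ,$$
and put
$${\mathcal U}_b:=\Big\{A\in\GL(2,\C)^b\ \Big|\
\prod_{i=1}^b|(A_i)_{22}|<1\Big\}\ ,\qquad
F_A:=Q\circ A_1\circ\dots\circ Q\circ A_b\ .$$
The germ $Q$ is elementary and $\tr(F_A)=\prod_i(A_i)_{22}$, so $F_A$ is a Kato
germ for $A\in{\mathcal U}_b$. Our main result is

\begin{thry}\label{main} Let $b\geq 1$.
\begin{enumerate}
\item The minimal class VII surfaces with $b_2=b$ are, up to isomorphism,
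exactly the surfaces $X(F_A)$, $A\in{\mathcal U}_b$.
\item These surfaces form a holomorphic family over the connected manifold
${\mathcal U}_b$, which extends to a neighborhood ${\mathcal V}_b$ of
${\mathcal U}_b$ in $\Aff(\C^2)^b$. For $A\in{\mathcal U}_b$, $p_s:=(0,s)$ and
small $s\ne 0$, the fiber defined by the affine maps $z\mapsto p_s+A_i(z-p_s)$
is a blown up primary Hopf surface.
\item Every minimal class VII surface with $b_2=b$ is the fiber over a point
$A\in{\mathcal U}_b$ at which the extended family is complete, i.e. induces all
small deformations of this fiber.
\end{enumerate}
\end{thry}

Every $X(F)$ contains a shell and a cycle of rational curves. So Theorem
\ref{main} strengthens both conclusions of the main theorem of \cite{Te3}, and
also Theorem \ref{gss}. Statement (3) should be compared with the birational
families of \cite{D2}, which are versal outside a non-empty hypersurface. On the
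way we obtain a polynomial model:

\begin{thry}\label{poly}
Every minimal class VII surface with $b_2=b>0$ is isomorphic to $X(F)$, where
$F:\C^2\to\C^2$ is a birational polynomial map of degree at most $2^b$.
\end{thry}

\begin{co}\label{conj}
Every non-K\"ahlerian compact complex surface admits a birational structure.
\end{co}

We do not give a new proof of Theorem \ref{gss}. It is used only in section
\ref{end}, to know that the surface under consideration is a Kato surface.
Without it our arguments prove Theorems \ref{main} and \ref{poly}, and the
existence of a birational structure, for all Kato surfaces. We do not know
whether $Q$ can be replaced by the polynomial map $q$ in Theorem \ref{main}.
\\

Here is the idea of the proof for an intermediate surface. We cut the periodic
sequence of blow ups at the points where two exceptional curves cross. The
pieces, called blocks, are birational in suitable coordinates, but these
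coordinates do not match after one period. We push the mismatch around the
period again and again. A block which is not monomial follows a smooth curve for
$l$ blow ups and then turns into a crossing. The first $l$ blow ups can lower
the order of the mismatch by $l$, and the last one roughly doubles it. So a
mismatch of order at least $2l$ improves by itself, while one of lower order may
persist. The remedy is to let the block follow its curve to order $2l$, although
its centers only determine the order $l$. Then the order always increases, and
Theorem \ref{poly} follows.

For Theorem \ref{main} the same $2l$ coefficients must be produced with only $l$
copies of $Q$. These give a quotient of two polynomials of degree $l$, so we
have to solve a Pad\'e approximation problem. In general this problem has no
solution. We therefore use the preceding copy of $Q$ to bend the curve at a very
small scale. At this scale the curve is almost a line before the bending, and
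afterwards it is almost the graph of the generating function of the Catalan
numbers. For this function all the Pad\'e problems we need are non-degenerate,
and the implicit function theorem closes up the period.

The first section contains the calculus of blocks and the polynomial normal
form. Our blocks are modeled on the germs of \cite{D2}, \cite{D3}, and the
convergence proof is of the classical B\"ottcher type, as in \cite{Fa}. The
second section produces the matrices $A_i$. The third computes the
Kodaira-Spencer map, and the fourth assembles the proofs.

\section{General results}

\subsection{Kato germs and their surfaces}\label{germs}

Juxtaposition of maps denotes composition, and $\mg$ is the maximal ideal of
$\C\{x,y\}$. We put $\tau(x,y):=(y,x)$ and $\kappa:=\tau q$, so
$\kappa(x,y)=(y,xy)$.

An elementary germ $f$ contracts a smooth curve tangent to $\ker df(0)$. It
lifts to a local isomorphism $\hat f$ into the blown up plane, which maps $0$ to
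the point defined by the line $\im df(0)$. Let $F=f_1\cdots f_b$ be a Kato germ.
We extend the sequence $(f_i)$ periodically and write $f_i:S_i\to S_{i-1}$,
where the $S_i$ are copies of $(\C^2,0)$. The Hermitian norms
\begin{equation}\label{norms}
|z|_i^2:=|z|^2+\sum_{j\geq 0}|d(f_{i-j}\cdots f_i)(0)z|^2
\end{equation}
are finite because $|\tr(F)|<1$, and they make every $df_i(0)$ a strict
contraction. Let $\B_i$ be the corresponding balls of a small common radius, and
$\hat\B_i$ their blow ups at $0$. Then $\hat f_i$ embeds a neighborhood of
$\bar\B_i$ in $\hat\B_{i-1}$. Let $W_i$ be the complement of
$\hat f_{i+1}(\B_{i+1})$ in the closed blown up ball. The surface $X(F)$ is
obtained by gluing, for $i\in\Z/b$, the outer boundary of $W_i$ to the inner
boundary of $W_{i-1}$ via $\hat f_i$. We will use the following known facts.

\begin{thry}\label{known}
\begin{enumerate}
\item {\rm (\cite{Ka1}, \cite{D1})} $X(F)$ is a minimal class VII surface with
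$b_2=b$, and every Kato surface with $b_2=b$ has this form.
\item {\rm (\cite{D1})} The isomorphism class of $X(F)$ does not depend on the
choices, and is unchanged if $F$ is conjugated or the $f_i$ are permuted
cyclically.
\item {\rm (\cite{Ka1})} Replace the $\hat f_i$ by nearby embeddings. If the
resulting map $\B_0\to\B_0$ has a fixed point at which it is invertible, then
the glued surface is a blown up primary Hopf surface.
\item {\rm (\cite{DK}, \cite{Fa})} If $t:=\tr(F)\neq 0$, then $F$ is conjugate
to
\begin{equation}\label{enoki}
(x,y)\mapsto(xy^b+\psi(y),ty)\ ,
\end{equation}
where $\psi$ is a polynomial with $\deg\psi\leq b$ and $\psi(0)=0$.
\end{enumerate}
\end{thry}

Germs related by the operations in (2) will be called {\it equivalent}.
Decreasing the radius slightly only transfers a shell from each $W_i$ to
$W_{i-1}$, so we may always assume that the balls are as small as we need. A
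holomorphic family of products $f_{1,s}\cdots f_{b,s}$ defines a deformation of
$X(F)$. A conjugacy lifts through the successive blow ups. Hence two such
families which are conjugate by a holomorphic family of germs $\Phi_s$ with
$\Phi_0=\id$ define isomorphic deformations.

\subsection{Decomposition into blocks}

Let $G_0$ be the group of invertible germs which preserve each coordinate axis.
For $d\geq 1$ let $G_d$ be the set of germs
\begin{equation}\label{h}
h(x,y)=(x(1+\alpha),y(1+\beta))\ ,\qquad \alpha,\beta\in\mg^d\ .
\end{equation}
For such an $h$ and any unit $u$, the function $(u\circ h)/u-1$ belongs to the
ideal $(\alpha,\beta)$. It follows that $G_d$ is a normal subgroup of $G_0$. Two
elements of $G_1$ whose pairs $(\alpha,\beta)$ agree modulo $\mg^d$ are
congruent modulo $G_d$. Every element of $G_0$ is the product of a diagonal
matrix and an element of $G_1$.

We call $q$ and $\kappa$ the {\it monomial blocks}; they have length 1. A {\it
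branch block}, of length $l+1\geq 2$, is a map
$$B_{l,\psi}(x,y):=\big(xy\,,\ x^ly^{l+1}+\psi(xy)\big)\ ,$$
where $\psi$ is a polynomial with
$$\deg\psi\leq 2l\ ,\quad \psi(0)=0\ ,\quad \psi'(0)\neq 0\ .$$
All blocks are birational polynomial maps. Both components of a branch block
belong to $\mg^2$.

\begin{lm}\label{decomp}
A Kato germ of length $b$ and trace zero is equivalent to a product
$B_1g_1\cdots B_ng_n$, where $g_j\in G_0$ and the $B_j$ are blocks of total
length $b$. If a branch block occurs, we may assume that $B_n$ is one.
\end{lm}

\pf Let $E_i\subset S_i$ be the curve contracted by $f_i$, and put
$$Z_i:=\bigcup_{j\geq 0}(f_{i-j}\cdots f_i)^{-1}(0)\subset S_i\ .$$
The exceptional divisor of a sequence of point blow ups has normal crossings. So
this increasing union is either $E_i$, or the union of $E_i$ with one transverse
smooth curve. In the second case we call $i$ a {\it corner}. One has
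$Z_{i+1}=f_{i+1}^{-1}(Z_i)$, so $i+1$ is a corner if and only if
$\im df_{i+1}(0)$ is tangent to a branch of $Z_i$. The $df_i(0)$ have rank one
and their product has trace zero. Therefore $\im df_{i+1}(0)=\ker df_i(0)$ for
some $i$, and corners exist.

Choose at the corners, periodically, coordinates in which $Z_i=\{xy=0\}$ and
$E_i=\{y=0\}$. Let $i$ and $i+l+1$ be consecutive corners. If $l=0$, then
$\im df_{i+1}(0)$ is an axis, so $f_{i+1}\in qG_0\cup\kappa G_0$.

Suppose $l\geq 1$. Then $\im df_{i+1}(0)$ is a line $y=a_1x$ with $a_1\neq 0$,
and $(u_1,v):=(y/x-a_1,x)$ are coordinates on $S_{i+1}$. For $2\leq j\leq l$ the
line $\im df_{i+j}(0)$ is transverse to $\{v=0\}$. So there is a constant $a_j$
such that $(u_j,v):=(u_{j-1}/v-a_j,v)$ are coordinates on $S_{i+j}$. We obtain
$$(x,y)=(v,\ u_lv^l+\psi(v))\ ,\qquad \psi(v):=a_1v+\dots+a_lv^l\ .$$
Finally $\im df_{i+l+1}(0)=\{v=0\}$, so $f_{i+l+1}\in\kappa G_0$ in these
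coordinates. Hence $f_{i+1}\cdots f_{i+l+1}\in B_{l,\psi}G_0$. It suffices to
start the period at a suitable corner.
\qed

\subsection{Moving a coordinate change through a block}

Let $h\in G_d$, $d\geq 1$, be written as in (\ref{h}). If $B$ is a monomial
block or an element of $G_0$, then $hB=Bh'$, where the functions $\alpha'$,
$\beta'$ of $h'$ are given by
\begin{equation}\label{mono}
(1+\alpha',1+\beta')=\left\{
\begin{array}{ll}
\big(\frac{1+\alpha}{1+\beta},\,1+\beta\big)\circ B&\hbox{for }B=q\ ,\\[2mm]
\big(\frac{1+\beta}{1+\alpha},\,1+\alpha\big)\circ B&\hbox{for }B=\kappa\ ,\\[2mm]
\big((1+\alpha)\frac{u_1\circ h}{u_1},\,(1+\beta)\frac{u_2\circ h}{u_2}\big)
\circ B&\hbox{for }B^{-1}=(xu_1,yu_2)\ .
\end{array}\right.
\end{equation}
In the three cases $\alpha',\beta'\in(\alpha\circ B,\beta\circ B)$. In
particular $h'\in G_d$.

Let now $B=B_{l,\psi}$. The germ $h$ maps the graph $y=\psi(x)$ onto a graph
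$y=\psi^*(x)$, so there is a unit $w$ with
\begin{equation}\label{w}
(y-\psi^*(x))\circ h=(y-\psi(x))\,w\ .
\end{equation}
Since $h\equiv\id$ modulo $\mg^{d+1}$, we have $\psi^*(v)-\psi(v)=O(v^{d+1})$.
Then (\ref{w}) gives $(y-\psi(x))(w-1)\in\mg^{d+1}$, so $w\in1+\mg^d$.

\begin{lm}\label{transfer}
Let $P$, $D$ be polynomials such that $D(0)=1$ and
$D\psi^*-P=v^{2l+1}\rho(v)$ with $\rho$ holomorphic. Put
\begin{equation}\label{sharp}
B^\sharp(x,y):=\Big(xy\,,\ \frac{x^ly^{l+1}+P(xy)}{D(xy)}\Big)\ .
\end{equation}
Then $hB=B^\sharp h'$, where $h'=(x\mu/\nu,\,y\nu)\in G_1$ and
\begin{equation}\label{munu}
\mu=1+\alpha\circ B\ ,\qquad
\nu=D(xy\mu)\,(w\circ B)\,\mu^{-l}+x(xy)^l\mu^{l+1}\rho(xy\mu)\ .
\end{equation}
\end{lm}

\pf Clearly $\mu(0)=\nu(0)=1$. Both $hB$ and $B^\sharp h'$ have first component
$V:=xy\mu$. By (\ref{w}) the second component of $hB$ is
$\psi^*(V)+y(xy)^l(w\circ B)$. The second component of $B^\sharp h'$ is
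$(y\nu V^l+P(V))/D(V)$. The two agree because
$$y\nu V^l=D(V)\,y(xy)^l(w\circ B)+V^{2l+1}\rho(V)\ .$$
\qed

\begin{co}\label{gain}
Let $P$ be the Taylor polynomial of degree $2l$ of $\psi^*$. Then
$hB_{l,\psi}=B_{l,P}h'$ with $h'\in G_{d+1}$. If $d\geq 2l$, then $P=\psi$.
\end{co}

\pf Note that $P'(0)=\psi'(0)$, and apply Lemma \ref{transfer} with $D=1$. The
functions $\mu-1$ and $w\circ B-1$ belong to $\mg^{2d}\subset\mg^{d+1}$. Since
$\deg\psi\leq 2l$ and $\psi^*-\psi=O(v^{d+1})$, the order of $\rho$ is at least
$\max(0,d-2l)$. The last term in (\ref{munu}) has therefore order at least
$$2l+1+2\max(0,d-2l)\geq d+1\ .$$
The second statement is clear.
\qed

\subsection{Finite determinacy and the polynomial normal form}

\begin{pr}\label{determ}
Let $F$ be a Kato germ of trace zero, written as a product of blocks and
elements of $G_0$. Let $N\geq 1$ be such that $N\geq 2l$ for every factor
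$B_{l,\psi}$. Then for every $h\in G_N$ there exists $\Phi\in G_1$ with
$\Phi Fh\Phi^{-1}=F$. If $h$ and the factors in $G_0$ depend holomorphically on
a parameter, with constant linear parts, then $\Phi$ depends holomorphically on
this parameter.
\end{pr}

\pf By (\ref{mono}) and Corollary \ref{gain}, an element of $G_N$ passes through
each factor without changing it. So there is a map $L:G_N\to G_N$ with
$hF=FL(h)$. We have $L^2(G_N)\subset G_{N+1}$. If $F$ has a branch block, this
follows from Corollary \ref{gain}. If not, it follows from (\ref{mono}), because
$dF(0)$ is nilpotent and so the components of $F^2$ belong to $\mg^2$.

We make this quantitative. Put $\varepsilon_h:=\max(|\alpha|,|\beta|)$, use the
maximum norm on $\C^2$, and denote by $\Delta_r$ the bidisk of radius $r$.
Suppose that $h$ is holomorphic on an open set $\Omega\ni0$, and that
$\varepsilon_h\leq K|z|^N$ there with $K\leq 1$. Let $B$ be a factor of $F$ and
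write $hB=Bh'$. We claim that there are constants $C$ and $r_0\leq 1$, depending
only on $B$ and $N$, such that $h'$ is holomorphic on
$B^{-1}(\Omega)\cap\Delta_{r_0}$ and satisfies there
\begin{equation}\label{est}
\varepsilon_{h'}\leq\left\{
\begin{array}{ll}
CK|z|^{N+1}&\hbox{if $B$ is a branch block,}\\
C\,\varepsilon_h\circ B&\hbox{otherwise.}
\end{array}\right.
\end{equation}
Choose $r_0$ small, so that in particular $|B|\leq\frac12$ on $\Delta_{r_0}$.
The second case follows from (\ref{mono}). In the first case put $v:=xy$ and
write $h'=(x\mu/\nu,y\nu)$. We have $|B|=O(|v|)$, so $\mu-1=\alpha\circ B$ and
$\beta\circ B$ are $O(K|v|^N)$. The equation $hB=Bh'$ gives
$$\mu^l\nu=1+\beta\circ B+\frac{\psi(v)(1+\beta\circ B)-\psi(v\mu)}{y\,v^l}\ .$$
The fraction is $O(K|x||v|^{N-l})$. So it is holomorphic across the axes, and it
is $O(K|z|^{N+1})$ because $2(N-l)\geq N$. After decreasing $r_0$ we have
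$|\nu|\geq\frac12$, and the claim follows.

Apply (\ref{est}) successively to the factors of $F^2$. We obtain constants
$K_0,C_1,r_1>0$ such that, if $K\leq K_0$, then
$$\varepsilon_{L^2(h)}\leq C_1K|z|^{N+1}\quad\hbox{on}\quad
(F^2)^{-1}(\Omega)\cap\Delta_{r_1}\ .$$
As above, the extra power of $|z|$ comes either from a branch block or from
$|F^2(z)|=O(|z|^2)$.

Put $h_j:=L^j(h)$. Since $h_2\in G_{N+1}$, we can choose $r\leq r_1$ so small
that $\varepsilon_{h_2}\leq K_0|z|^N$ on $\Delta_r$,
$F^2(\Delta_r)\subset\Delta_r$ and $C_1r\leq\frac12$. By induction
$\varepsilon_{h_{2j+2}}\leq2^{-j}K_0|z|^N$ on $\Delta_r$. Using (\ref{est}) for
the odd indices, we see that all $h_j$ are defined on a common bidisk, on which
$\sum_j\sup\varepsilon_{h_j}<\infty$.

We have $|h_j(z)-z|\leq\varepsilon_{h_j}(z)|z|$. So the maps
$\Phi_j:=h_{j-1}\cdots h_0$ converge uniformly near $0$ to some $\Phi\in G_1$.
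The relations $h_jF=Fh_{j+1}$ give $\Phi_jFh=Fh_j\Phi_j$, and in the limit
$\Phi Fh=F\Phi$. All estimates are locally uniform with respect to parameters,
which proves the last statement.
\qed

\begin{pr}\label{normal}
A Kato germ of length $b$ and trace zero is equivalent to
\begin{equation}\label{nf}
B_1\cdots B_n\Lambda\ ,
\end{equation}
where $\Lambda$ is a diagonal matrix and the $B_j$ are blocks of total length
$b$. If a branch block occurs, we may assume that $B_n$ is one.
\end{pr}

\pf A diagonal matrix passes through a block and remains diagonal; the matrix
$\mathrm{diag}(\lambda_1,\lambda_2)$ replaces $\psi(v)$ with
$\lambda_2\psi(v/\lambda_1)$. Start from Lemma \ref{decomp} and move all the
$g_j$ to the right, using this remark, (\ref{mono}) and Corollary \ref{gain}. We
obtain $B_1\cdots B_n\Lambda h$ with $h\in G_1$. If there is no branch block,
apply Proposition \ref{determ} with $N=1$.

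Otherwise suppose $h\in G_d$. Our germ is conjugate to $hB_1\cdots B_n\Lambda$.
Moving $h$ to the right we get $B'_1\cdots B'_n\Lambda h'$, with blocks of the
same lengths and with $h'\in G_{d+1}$. After finitely many such steps
Proposition \ref{determ} applies.
\qed

\section{Products of quadratic transformations}

A {\it $Q$-product of length} $l$ is a map $L_0QL_1\cdots QL_l$ with
$L_i\in\GL(2,\C)$. A Kato germ which is a $Q$-product of length $b$ is
conjugate, by $L_0$, to some $F_A$ with $A\in{\mathcal U}_b$. We put
$$e_c(x,y):=\Big(\frac{x}{1+cy}\,,\,y\Big)\in G_1\ .$$
For $c\ne0$ one has $qe_c(x,y)=c^{-1}Q(x,cy)$, so $qe_c$ is a $Q$-product of
length 1.

\subsection{Pad\'e approximants}

\begin{lm}\label{factor}
Let $D(v)=\prod_{i=1}^l(1+c_iv)$ with all $c_i\neq 0$, and let $P$ be a
polynomial with $\deg P\leq l$ and $P(0)=0$. Then
$$T_{P,D}(u,v):=\Big(\frac{uv^l+P(v)}{D(v)}\,,\,v\Big)$$
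is a $Q$-product of length $l$, whose matrices depend holomorphically on $P$ and
the $c_i$.
\end{lm}

\pf The polynomials $v^j\prod_{i>j}(1+c_iv)$, $1\leq j\leq l$, have distinct
orders at $0$. So $P$ is a unique linear combination of them, with coefficients
$a_j$ say. Then $T_{P,D}=f_1\cdots f_l$, where
\begin{equation}\label{fi}
f_i(u,v):=\Big(\frac{v(u+a_i)}{1+c_iv}\,,\,v\Big)
=\Big(\frac{v(u-a_ic_iv)}{1+c_iv}+a_iv\,,\,v\Big)\ .
\end{equation}
The last expression is $qe_{c_i}$ composed on both sides with linear maps.
\qed

For $a\neq0$ the map $e_1^{-1}(x,y)=(x(1+y),y)$ sends the line $y=ax$ to the
parabola $y(1+y)=ax$. Near $0$ this parabola is the graph of
$$\chi_a(v):=\frac{\sqrt{1+4av}-1}{2}=av\sum_{j\geq0}C_j(-av)^j\ ,$$
where the $C_j$ are the Catalan numbers.

\begin{lm}\label{pade}
Let $l\geq1$ and $a\neq 0$. For every germ $\chi$ with $\chi(0)=0$ whose
$2l$-jet is close enough to that of $\chi_a$, there are unique polynomials $P$,
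$D$ of degree at most $l$ with
$$P(0)=0\ ,\quad D(0)=1\ ,\quad D\chi-P=O(v^{2l+1})\ .$$
One has $D=\prod_{i=1}^l(1+c_iv)$ with distinct $c_i\neq0$. The polynomial $P$
and the $c_i$ are holomorphic functions of the jet.
\end{lm}

\pf Write $\chi=\sum_{j\geq0}p_jv^{j+1}$ and $D=\sum_{i=0}^ld_iv^i$ with
$d_0=1$. The conditions on $D$ are the $l$ linear equations
\begin{equation}\label{hankel}
\sum_{i=0}^ld_i\,p_{l+j-i}=0\ ,\qquad 0\leq j<l\ ,
\end{equation}
and $P$ is then the Taylor polynomial of degree $l$ of $D\chi$. We use the
classical link between these equations and orthogonal polynomials. The Catalan
numbers are the moments of a positive measure:
$$C_j=\int_0^4\lambda^j\,dm\ ,\qquad
dm=\frac{1}{2\pi}\sqrt{\frac{4-\lambda}{\lambda}}\,d\lambda\ .$$
So, for $\chi=\chi_a$, (\ref{hankel}) says that the monic polynomial
$\sum_id_i(-a)^{-i}\lambda^{l-i}$ is orthogonal to
$1,\lambda,\dots,\lambda^{l-1}$ in $L^2(m)$. There is exactly one such
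polynomial, and it has $l$ simple zeros $\lambda_i\in(0,4)$ (\cite{Sz}, Theorem
3.3.1). Therefore the system (\ref{hankel}) is non-singular and
$D=\prod_i(1+a\lambda_iv)$. Non-singularity of the system and the existence of
$l$ simple roots are open conditions, and simple roots vary holomorphically.
\qed

\subsection{Germs with non-zero trace}

\begin{pr}\label{nonzero}
Let $F$ be the germ (\ref{enoki}) and put $D:=(1+cy)^b$. For every sufficiently
small $c\neq 0$, $F$ is conjugate to a $Q$-product of the form
$H=\mathrm{diag}(1,t)\,T_{P,D}$.
\end{pr}

\pf Put $M(y):=\prod_{j\geq0}D(t^jy)^{-1}$, so that $M(ty)=D(y)M(y)$. The germ
$\Phi(x,y):=(M(y)x+\varphi(y),y)$ satisfies $\Phi H=F\Phi$ if and only if
\begin{equation}\label{cohom}
M(y)P(y)-y^b\varphi(y)+\varphi(ty)=\psi(y)\ .
\end{equation}
Use the algebra norm $\|\sum\varphi_jy^j\|:=\sum|\varphi_j|$. Let ${\mathcal H}$
be the Banach space of series of finite norm without constant term, and
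${\mathcal H}_b$ its subspace of polynomials of degree at most $b$. The map
$(P,\varphi)\mapsto P-y^b\varphi$ is an isometry of
${\mathcal H}_b\oplus{\mathcal H}$, with the sum norm, onto ${\mathcal H}$. The
left hand side of (\ref{cohom}) differs from it by an operator of norm at most
$\max(\|M-1\|,|t|)$. This is less than 1 for small $c$, so (\ref{cohom}) has a
solution.
\qed

\subsection{Germs with trace zero}

The second statement of the next proposition will be needed in section
\ref{families}.

\begin{pr}\label{zero}
Let $F=B_1\cdots B_n\Lambda$ be as in Proposition \ref{normal}. There exist
$\Phi\in G_1$ and a $Q$-product $H$ of length $b$ with the following properties.
\begin{enumerate}
\item $\Phi F\Phi^{-1}=H$.
\item Let $g_s\in G_1$ be a holomorphic family with $g_0=\id$. Then $\Phi$ and
the matrices of $H$ can be deformed holomorphically so that
$\Phi_sg_sF\Phi_s^{-1}=H_s$ for small $s$.
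\end{enumerate}
\end{pr}

\pf Let $N$ be the maximum of the numbers $2l$ over the branch blocks of $F$,
and $N:=1$ if there is no branch block.
\vspace{2mm}\\
{\it Step 1. One turn around the period.}

Let $\delta\in\C^*$ and $k\in G_1$. Put $c_j:=1$ if $B_j$ is monomial, and
$c_j:=1/\delta$ if it is a branch block. Starting with $k_0:=k$, we define maps
$B_j^\sharp$ and germs $k_j\in G_1$ by
\begin{equation}\label{turn}
(e_{c_j}^{-1}k_{j-1})B_j=B_j^\sharp k_j\ .
\end{equation}
For a monomial block we take $B_j^\sharp:=B_j$ and use (\ref{mono}). For
$B_j=B_{l,\psi}$ we apply Lemma \ref{transfer} to $h:=e_{c_j}^{-1}k_{j-1}$, with
polynomials $P$, $D$ as in Lemma \ref{factor}. Step 2 will show that these
polynomials exist for the pairs $(\delta,k)$ we need. With
$k':=\Lambda^{-1}k_n\Lambda$ we get
\begin{equation}\label{period}
kF=e_{c_1}He_{c_1}^{-1}k'\ ,\qquad
H:=B_1^\sharp e_{c_2}B_2^\sharp\cdots e_{c_n}B_n^\sharp\Lambda e_{c_1}\ .
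\end{equation}
Each $B_j^\sharp$ is $q$, $\tau q$ or $\tau T_{P,D}\tau q$, and
$\Lambda e_{c_1}=e_c\Lambda$ for some $c\neq0$. So in $H$ every factor $q$ is
followed by some $e_c$ with $c\neq 0$. By Lemma \ref{factor}, $H$ is a
$Q$-product of length $b$.
\vspace{2mm}\\
{\it Step 2. The limit $\delta\to0$.}

We rescale by $\delta$. For a germ $g$ of a self-map of $(\C^2,0)$, and for
$g=\psi,\psi^*,P$, put $\tilde g(z):=g(\delta z)/\delta$. For
$g=\alpha,\beta,w,\mu,\nu,D$ put $\tilde g(z):=g(\delta z)$. Note that
$\tilde e_c=e_{\delta c}$. The maps $\tilde B_j$ and $\tilde\psi$ are polynomial
in $\delta$. At $\delta=0$ one has $\tilde\psi(v)=av$ with $a:=\psi'(0)\neq 0$,
and $\tilde B_j=0$ for every branch block.

Let $J\subset G_1$ be the finite dimensional affine space of germs (\ref{h}) for
which $\alpha$, $\beta$ are polynomials of degree less than $N$. We take
$(\delta,\tilde k)\in\C\times J$ as independent variables. We claim that:
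\begin{enumerate}
\item[(a)] $\tilde k_j$ is defined, and extends to $\delta=0$, as a holomorphic
family of germs parameterized by a neighborhood of $(0,\id)$. Its value at
$(0,\id)$ is $\id$.
\item[(b)] If $B_j$ is a branch block, then $\tilde k_j=\id$ whenever
$\delta=0$.
\end{enumerate}
Statement (a) is obvious for $j=0$. Assume it for $j-1$, and put
$h:=e_{c_j}^{-1}k_{j-1}$, $B:=B_j$.

If $B$ is monomial, then $\tilde h=e_\delta^{-1}\tilde k_{j-1}$ is a holomorphic
family whose value at $(0,\id)$ is $\id$. The germ $\tilde k_j$ is given by
(\ref{mono}) with $\tilde\alpha$, $\tilde\beta$, $\tilde B$ in place of
$\alpha$, $\beta$, $B$. This proves (a).

If $B=B_{l,\psi}$, then $\tilde h=e_1^{-1}\tilde k_{j-1}$. The germs
$\tilde\psi^*$ and $\tilde w$ are associated with the pair
$(\tilde h,\tilde\psi)$ by (\ref{w}), so they form holomorphic families. At
$(0,\id)$ we have $\tilde h=e_1^{-1}$ and $\tilde\psi(v)=av$, hence
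$\tilde\psi^*=\chi_a$. Lemma \ref{pade} provides holomorphic families
$\tilde P$, $\tilde D$, $\tilde\rho$ with
$$\tilde D\tilde\psi^*-\tilde P=v^{2l+1}\tilde\rho(v)\ .$$
For $\delta\neq0$ they define the polynomials $P$, $D$ required in Step 1, and
$\tilde\rho(v)=\delta^{2l}\rho(\delta v)$. Formula (\ref{munu}) becomes
$$\tilde\mu=1+\tilde\alpha\circ\tilde B\ ,\qquad
\tilde\nu=\tilde D(\delta xy\tilde\mu)\,(\tilde w\circ\tilde B)\,\tilde\mu^{-l}
+\delta\,x(xy)^l\tilde\mu^{l+1}\tilde\rho(\delta xy\tilde\mu)\ .$$
The last factor $\delta$ is $\delta^{2l+1}\cdot\delta^{-2l}$; this is the point
where approximation to order $2l$ is needed. Both expressions are holomorphic at
$\delta=0$, and there they are equal to 1. This proves (a) and (b).
\vspace{2mm}\\
{\it Step 3. Closing up.}

Let $R(\delta,\tilde k)\in J$ be obtained by truncating the functions $\alpha$,
$\beta$ of $\tilde k'=\Lambda^{-1}\tilde k_n\Lambda$ modulo $\mg^N$. The map
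$R(0,\cdot)$ is constant, with value $\id$. Indeed, either $B_n$ is a branch
block and (b) applies, or $N=1$ and $J$ is a point. By the implicit function
theorem the equation
\begin{equation}\label{fix}
R(\delta,\tilde k)=\tilde k
\end{equation}
has a non-degenerate solution near $\id$ for every small $\delta$. Fix such a
$\delta\neq0$ and the corresponding $k$. Then $k'^{-1}k\in G_N$, and
(\ref{period}) reads
$$(k^{-1}e_{c_1})\,H\,(k^{-1}e_{c_1})^{-1}=F\,(k'^{-1}k)\ .$$
By Proposition \ref{determ} the right hand side is conjugate to $F$ by an
element of $G_1$. This proves (1).

For (2) keep $\delta$ fixed, and start the recursion (\ref{turn}) with
$k_0:=kg_s$. For small $s$ Lemma \ref{pade} still applies, and (\ref{period})
holds with $g_sF$ in place of $F$. Equation (\ref{fix}) now depends
holomorphically on $s$, so its non-degenerate solution persists. We conclude as
before, applying Proposition \ref{determ} with parameters to $g_sF$. For $s=0$
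this is the previous construction, so $\Phi_0=\Phi$ and $H_0=H$.
\qed

\section{Complete families}\label{families}

Let $F=f_1\cdots f_b$ be a Kato germ, $X:=X(F)$, and $\Theta$ the tangent sheaf
of $X$. For a germ of holomorphic vector field $\xi$ on $S_i$, not necessarily
vanishing at $0$, we denote by $[\xi]\in H^1(X,\Theta)$ the Kodaira-Spencer
class of the deformation obtained by gluing with $\hat f_i\circ\exp(s\xi)$
instead of $\hat f_i$. If $\xi(0)=0$, then $\xi$ lifts to the blow up, so
$f_{i+1}^*\xi$ is a holomorphic field on $S_{i+1}$. Classes of this kind are
also used in \cite{D2}. We include a proof of the properties we need.

\begin{lm}\label{span}
The classes $[\xi]$ span $H^1(X,\Theta)$. The map $\xi\mapsto[\xi]$ is linear,
and continuous for locally uniform convergence on $\B_i$. If $\xi(0)=0$, then
$[\xi]=[f_{i+1}^*\xi]$.
\end{lm}

\pf For $\lambda<1$ close to 1 the open pieces
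$\hat\B_i\setminus\hat f_{i+1}(\lambda\bar\B_{i+1})$ cover $X$ and overlap along
the shells $\B_i\setminus\lambda\bar\B_i$. (For $b=1$ the only piece overlaps
itself.) Let ${\mathcal X}_i$ be the Fr\'echet space of holomorphic vector
fields on $\B_i$, and ${\mathcal X}_i^0$ the subspace of fields vanishing at
$0$. By Hartogs' theorem these are the spaces of fields on the $i$-th shell and
on the $i$-th piece respectively. The Mayer-Vietoris sequence reads
$$0\to H^0(X,\Theta)\to\bigoplus_{i\in\Z/b}{\mathcal X}_i^0
\stackrel{\partial}{\longrightarrow}\bigoplus_{i\in\Z/b}{\mathcal X}_i
\to H^1(X,\Theta)\ ,\qquad(\partial\xi)_i=\xi_i-f_i^*\xi_{i-1}\ .$$
Up to a global sign, the last map is $(\xi_i)\mapsto\sum_i[\xi_i]$. This gives
linearity and the last statement.

The operators $f_i^*$ are compact, because $\hat f_i(\B_i)$ is relatively
compact in $\hat\B_{i-1}$. So $\partial$ is a compact perturbation of an
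inclusion of codimension $2b$. By Riesz theory it has closed image of
codimension $2b+h^0(\Theta)$.

On the other hand $c_1^2=-b$ and $c_2=b$, so the Riemann-Roch theorem gives
$\chi(\Theta)=\frac16(7c_1^2-5c_2)=-2b$. By Hartogs' theorem, a section of
$\Omega^1_X\otimes{\mathcal K}_X$ defines tensors $\omega_i$ on the balls $\B_i$
with $\omega_i=f_i^*\omega_{i-1}$. The Jacobian of $f_i$ vanishes at $0$, so
$f_i^*$ strictly increases the order of vanishing of a non-zero such tensor. By
periodicity all $\omega_i$ vanish, so $h^2(\Theta)=0$ by Serre duality. Hence
$h^1(\Theta)=2b+h^0(\Theta)$, and $H^1(X,\Theta)$ is the quotient of
$\bigoplus{\mathcal X}_i$ by the closed subspace $\im\partial$.
\qed

Suppose now that $F$ is a $Q$-product, each $f_i$ being $Q$ composed with linear
maps. Let ${\mathcal T}\subset H^1(X,\Theta)$ be the span of the classes of the
{\it affine} vector fields on the $S_i$. This space is not affected by linear
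changes of coordinates on the $S_i$. It is the image of the Kodaira-Spencer map
of the family obtained by varying the matrices in the affine group.

\begin{pr}\label{ks}
Let $H$ be the $Q$-product constructed in Proposition \ref{zero}, or in
Proposition \ref{nonzero} with $c$ small enough. Then
${\mathcal T}=H^1(X(H),\Theta)$.
\end{pr}

\pf By Lemma \ref{span} we have to show that $[\xi]\in{\mathcal T}$ for every
field $\xi$ on every $S_i$. Two operations preserve the class of $[\xi]$ modulo
${\mathcal T}$: subtracting an affine field, and pulling back to $S_{i+1}$ a
field which vanishes at $0$.
\vspace{2mm}\\
{\it Case 1.} $\tr(H)=0$.

We use the divisors $Z_i$ introduced in the proof of Lemma \ref{decomp}. In the
factorization of $H$ given by (\ref{period}) and (\ref{fi}), all their branches
are lines through the origin, and $Z_0$ is the union of the two axes.

Subtract from $\xi$ its affine part, pull back, and repeat. Each pull back is
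tangent to the new exceptional curve. If a field is tangent to a line through
$0$, then so is its affine part, and the next field is tangent to the strict
transform of this line. Let $j$ be a large multiple of $b$. By periodicity both
branches of $Z_j$ come from exceptional curves created after the level $i$. So
at the level $j$ our field is tangent to both axes.

After subtracting its linear part we may therefore assume that $\xi$ is a field
$x\alpha\,\partial_x+y\beta\,\partial_y$ on $S_0$ with $\alpha,\beta\in\mg$. Its
flow lies in $G_1$. Apply Proposition \ref{zero} (2) to
$g_s:=\Phi^{-1}\exp(s\xi)\Phi$. We see that $H\exp(s\xi)$ is conjugate to the
family of $Q$-products $H_s$ by the germs $\Phi_s\Phi^{-1}\exp(s\xi)$, which
reduce to $\id$ for $s=0$. The two families have the same Kodaira-Spencer class,
so $[\xi]\in{\mathcal T}$.
\vspace{2mm}\\
{\it Case 2.} $t=\tr(H)\neq0$.

We assume $|c|\leq1$ and $(1+|c|)^b|t|<1$, and take the balls inside
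$\{|v|<\frac12\}$. The factors of $H$ are $\mathrm{diag}(1,t)$ and the maps
$(u,v)\mapsto(\gamma(v)(u+a_i),v)$, where $\gamma(v):=v/(1+cv)$. Note that
$|\gamma|\leq1$ for $|v|\leq\frac12$. Since ${\mathcal T}$ is closed, a class
belongs to ${\mathcal T}$ as soon as it is congruent modulo ${\mathcal T}$ to
the classes of a sequence of fields tending to $0$.

We first show by induction on $m$ that
$[u^m\varphi(v)\partial_u]\in{\mathcal T}$, at all levels and for all $\varphi$.
By continuity we may assume that $\varphi$ is a polynomial. Modulo terms of
lower degree in $u$, the pull back by a non-linear factor replaces $\varphi$
with $\gamma^{m-1}\varphi$. The linear factor replaces $\varphi(v)$ with
$\varphi(tv)$.

For $m=0$ we subtract $\varphi(0)\partial_u$ before each pull back. One period
multiplies the norm $\|\varphi\|$ used in Proposition \ref{nonzero} by at most
$(1+|c|)^b|t|<1$, so the fields tend to $0$. For $m\geq 1$ we may assume
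$\varphi(0)=0$: subtract a linear field if $m=1$, and pull back once if
$m\geq2$. By the Schwarz lemma each period multiplies
$\sup_{|v|\leq1/2}|\varphi|$ by at most $|t|$. This completes the induction. By
continuity, ${\mathcal T}$ contains the classes of all fields
$\alpha(u,v)\partial_u$.

We treat the fields $u^m\varphi(v)\partial_v$ in the same way, modulo the fields
$\alpha\partial_u$ and terms of lower degree in $u$. The two kinds of factors
replace $\varphi$ with $\gamma^m\varphi$ and $t^{-1}\varphi(tv)$ respectively.
We may assume $\varphi=O(v^2)$: subtract an affine field if $m=0$, and pull back
by two non-linear factors if $m\geq1$. Then each period again multiplies the
supremum by at most $|t|$. By continuity all classes belong to ${\mathcal T}$.
\qed

\section{End of the proof}\label{end}

Let $X$ be a minimal class VII surface with $b_2(X)=b>0$. By Theorem \ref{gss}
and Theorem \ref{known} (1) we have $X\simeq X(F)$ for a Kato germ $F$ of length
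$b$. By Theorem \ref{known} (2), (4) and Proposition \ref{normal} we may assume
that $F$ has the form (\ref{enoki}) or (\ref{nf}).
\\ \\
{\bf Proof of Theorem \ref{poly}:} Both forms are birational polynomial maps.
The first has degree $b+1\leq2^b$. In the second, a monomial block has degree 2,
and a branch block of length $l+1$ has degree at most $4l\leq2^{l+1}$.
\qed

\noindent
{\bf Proof of Theorem \ref{main}:} 1. By Propositions \ref{nonzero} and
\ref{zero}, $F$ is conjugate to a $Q$-product of length $b$, hence to some $F_A$
with $A\in{\mathcal U}_b$. The converse is contained in Theorem \ref{known} (1).

2. Two points of ${\mathcal U}_b$ can be joined by a path in $\GL(2,\C)^b$.
Multiplying $A_1$ by a suitable positive function, equal to 1 at the endpoints,
we move this path into ${\mathcal U}_b$. So ${\mathcal U}_b$ is connected.

Take $f_i:=QA_i$. The norms (\ref{norms}) depend smoothly on
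$A\in{\mathcal U}_b$, and we choose for the radius a sufficiently small smooth
positive function of $A$. The gluing maps $\hat Q\circ A_i$ are holomorphic in
$(A,z)$. Gluing fiberwise we get a complex manifold with a proper holomorphic
submersion onto ${\mathcal U}_b$, whose fibers are the $X(F_A)$. For affine maps
$A_i$ we use the balls associated with their linear parts. The conditions needed
for the gluing are open, so the family extends to a neighborhood
${\mathcal V}_b$ of ${\mathcal U}_b$.

The map $Q$ fixes $p_s$, and its Jacobian at this point is $s/(1+s)$. So, for
the affine maps in the statement, the composition fixes $p_s$ and is invertible
there when $s\neq0$. It suffices to apply Theorem \ref{known} (3).

3. Choose $A$ corresponding to the $Q$-product of Proposition \ref{ks}. The
Kodaira-Spencer map $T_A{\mathcal V}_b\to H^1(X,\Theta)$ has image
${\mathcal T}$, so it is surjective. A family over a smooth base with surjective
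Kodaira-Spencer map is complete \cite{KS}.
\qed

\noindent
{\bf Proof of Corollary \ref{conj}:} The reduction to class VII is the one of
\cite{D3}. A birational structure lifts to the blow up of a point, since the
standard charts of a blow up are birational. So it is enough to consider minimal
surfaces. By the Enriques-Kodaira classification \cite{BHPV} and \cite{Te1}, a
minimal non-K\"ahlerian surface is of one of the following types.
\begin{enumerate}
\item A Kodaira surface, a properly elliptic surface with $b_1$ odd, or an Inoue
surface. These surfaces have holomorphic affine structures \cite{IKO}.
\item A Hopf surface. This is a quotient of $\C^2\setminus\{0\}$ by a group
which, in suitable coordinates, consists of polynomial automorphisms \cite{Ko},
\cite{Ka2}.
\item A class VII surface with $b_2>0$. By Theorem \ref{main} it is obtained by
gluing open subsets of the blown up plane via the birational maps
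$\hat Q\circ A_i$. The standard charts of the blown up plane define a birational
structure.
\end{enumerate}
\qed

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven:
{\it Compact complex surfaces}, 2nd edition, Springer (2004).

\bibitem[Be]{Be} P. Berger et al.: {\it H\'enon maps: a list of open problems},
arXiv:2312.03907.

\bibitem[D1]{D1} G. Dloussky: {\it Structure des surfaces de Kato}, M\'em. Soc.
Math. France 14 (1984).

\bibitem[D2]{D2} G. Dloussky: {\it From non-K\"ahlerian surfaces to Cremona
group of $\P^2(\C)$}, Complex Manifolds 1 (2014), arXiv:1206.2518.

\bibitem[D3]{D3} G. Dloussky: {\it Special birational structures on
non-K\"ahlerian complex surfaces}, J. Math. Pures Appl. 106 (2016),
arXiv:1508.01900.

\bibitem[DK]{DK} G. Dloussky, F. Kohler: {\it Classification of singular germs
of mappings and deformations of compact surfaces of class VII$_0$}, Ann. Polon.
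Math. 70 (1998), 49--83.

\bibitem[DOT]{DOT} G. Dloussky, K. Oeljeklaus, M. Toma: {\it Class VII$_0$
surfaces with $b_2$ curves}, Tohoku Math. J. 55 (2003), 283--309.

\bibitem[Fa]{Fa} C. Favre: {\it Classification of 2-dimensional contracting
rigid germs and Kato surfaces I}, J. Math. Pures Appl. 79 (2000), 475--514.

\bibitem[IKO]{IKO} M. Inoue, S. Kobayashi, T. Ochiai: {\it Holomorphic affine
connections on compact complex surfaces}, J. Fac. Sci. Univ. Tokyo 27 (1980),
247--264.

\bibitem[Ka1]{Ka1} Ma. Kato: {\it Compact complex manifolds containing
``global'' spherical shells I}, Proc. Int. Symp. Algebraic Geometry (Kyoto
1977), Kinokuniya (1978), 45--84.

\bibitem[Ka2]{Ka2} Ma. Kato: {\it Topology of Hopf surfaces}, J. Math. Soc.
Japan 27 (1975), 222--238; erratum, 41 (1989), 173--174.

\bibitem[Ko]{Ko} K. Kodaira: {\it On the structure of compact complex analytic
surfaces II}, Amer. J. Math. 88 (1966), 682--721.

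\bibitem[KS]{KS} K. Kodaira, D. C. Spencer: {\it A theorem of completeness for
complex analytic fibre spaces}, Acta Math. 100 (1958), 281--294.

\bibitem[Li]{Li} X. Li: {\it On classification of Class VII surfaces}, preprint
(2026), arXiv:2612.13323.

\bibitem[OT]{OT} K. Oeljeklaus, M. Toma: {\it Logarithmic moduli spaces for
surfaces of class VII}, Math. Ann. 341 (2008), 323--345.

\bibitem[Op]{Op} OpenAI: {\it Global spherical shells on minimal surfaces of
class VII}, preprint (September 24, 2026), \url{github.com/openai/math}.

\bibitem[Sz]{Sz} G. Szeg\H{o}: {\it Orthogonal polynomials}, 4th edition, AMS
Colloquium Publications 23 (1975).

\bibitem[Te1]{Te1} A. Teleman: {\it Projectively flat surfaces and Bogomolov's
theorem on class VII$_0$ surfaces}, Int. J. Math. 5 (1994), 253--264.

\bibitem[Te2]{Te2} A. Teleman: {\it Donaldson theory on non-K\"ahlerian surfaces
and class VII surfaces with $b_2=1$}, Invent. Math. 162 (2005), 493--521.

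\bibitem[Te3]{Te3} A. Teleman: {\it Instantons and curves on class VII
surfaces}, Ann. of Math. 172 (2010), 1749--1804.

\bibitem[Te4]{Te4} A. Teleman: {\it Donaldson theory in non-K\"ahlerian
geometry}, Proc. Sympos. Pure Math. 99, AMS (2018).

\end{thebibliography}

\end{document}
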